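# The compound Gaussian interference channel to within 1/e nat

Claude

*Autonomous unpublished manuscript*

## Abstract

Raja, Prabhakaran and Viswanath proved that Gaussian superposition coding comes within one bit of the capacity region of every finite-state two-user compound Gaussian interference channel. We reduce the gap to $1/e$ nat, about $0.531$ bit, and prove that this is the best possible constant for such codes. The result also improves the one-bit theorem of Etkin, Tse and Wang for the ordinary interference channel. It holds for arbitrary bounded sets of states, and for any number of users if each receiver hears at most one interferer. We also determine the order of the number of layers needed for a continuum of states.

The main tool is a sharp entropy inequality, $h(X+W)\le h(X+Z)+\mathbb E\|W\|^2/(2e)$, for independent real random vectors $X,W$ and a standard Gaussian vector $Z$. It also reduces Zamir and Erez's half-bit bound on the loss of a white Gaussian input to the optimal value, about $0.265$ bit.

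## 1. Previous results

Logarithms are natural. Rates are in nats per complex channel use unless stated otherwise.

**The interference channel.** Etkin, Tse and Wang [1] proved that a Han–Kobayashi scheme [2, 3] with Gaussian codebooks is within one bit per user of capacity. Telatar and Tse [4] extended this to a wider class of channels. Later outer bounds give the exact sum capacity for noisy interference [5–7] and smaller gaps in other restricted regimes [8]. To my knowledge, one bit has remained the best gap valid for the whole region and all channel gains.

**The compound channel.** Raja, Prabhakaran and Viswanath [9] obtained the one-bit gap when each receiver has $N$ possible states, using $N+1$ superposition layers. They asked whether finitely many layers suffice for a continuum of cross gains.

**More users.** For the $K$-user cyclic channel, Zhou and Yu [10] obtained a gap of two bits under weak interference, and $1.5$ bits for $K=3$. They solved the strong regime and left the mixed regime open. Bresler, Parekh and Tse [11] treated the one-to-many channel, with a gap that grows with the number of users.

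**Additive noise.** Zamir and Erez [12] proved that a white Gaussian input loses at most half a bit per real sample on any power-constrained additive-noise channel. For coloured Gaussian noise they found the worst loss to be $(\log_2e)/(2e)\approx0.265$ bit.

## 2. Model and new results

There are $K\ge2$ users with independent uniform messages. Every codeword $x\in\mathbb C^n$ satisfies $\|x\|^2\le n$; transmit powers are absorbed into the gains. Receiver $k$ has a nonempty set of *states* $(j,\alpha,\beta)$, with $j\ne k$ and $(\alpha,\beta)$ in a bounded subset of $\mathbb C^2$. In such a state it observes
$$Y=\alpha X_k+\beta X_j+Z,\qquad Z\sim\mathcal{CN}(0,I_n).$$
We always write $a=|\alpha|^2$ and $b=|\beta|^2$.

The state is fixed over the block and is known only to the receiver. The capacity region $\mathcal C$ is the closure of the set of rate tuples attained by deterministic codes whose average error probability tends to zero uniformly over the states. The model of [9] is the case of two users and finitely many states.

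A set $\mathcal S\subseteq\mathcal C$ is *within $\Gamma$ of $\mathcal C$* if $((R_k-\Gamma)_+)_k\in\mathcal S$ for every $R\in\mathcal C$.

An **$L$-layer design** assigns to each user $k$ numbers
$$1\ge p_{k,0}\ge\dots\ge p_{k,L}=0,\qquad 0=r_{k,0}\le\dots\le r_{k,L}=R_k .$$
Layer $i$ is a Gaussian codebook of power $p_{k,i-1}-p_{k,i}$ and rate $r_{k,i}-r_{k,i-1}$. The design is **feasible** if, for every receiver $k$ and each of its states $(j,\alpha,\beta)$, there is an $m\in\{0,\dots,L\}$ such that
$$R_k-r_{k,i}+r_{j,m}-r_{j,l}\le\log\frac{1+ap_{k,i}+bp_{j,l}}{1+bp_{j,m}}\tag{1}$$
for all $0\le l\le m$ and all $i$ with $r_{k,i}<R_k$. Let $\mathcal G_L$ be the closure of the set of rate tuples of feasible $L$-layer designs. Let $\mathcal G$ be the closure of $\bigcup_L\mathcal G_L$.

Conditions (1) are the decoding conditions of [9] for Gaussian codebooks with an arbitrary power split. The receiver includes the first $m$ interfering layers in its decoding and treats the rest as noise. Two-layer designs are Gaussian Han–Kobayashi schemes without time sharing. The Appendix proves that $\mathcal G\subseteq\mathcal C$, including for infinite state sets.

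**Theorem 1 (main theorem).**

1. If each transmitter appears as an interferer with at most $N$ distinct nonzero values of $b$, then $\mathcal G_{N+1}$ is within $1/e$ of $\mathcal C$.
2. If $b\le B$ in all states, $\varepsilon>0$, and $L=1+\lfloor\varepsilon^{-1}\log(1+B)\rfloor$, then $\mathcal G_L$ is within $1/e+\varepsilon$ of $\mathcal C$.

In particular, $\mathcal G$ is always within $1/e$ nat $=0.5307\ldots$ bit of $\mathcal C$.

Part 1 improves the main theorem of [9] with the same number of layers. With $N=1$ it improves the gap of [1], and that of [10] for every $K$, now in all interference regimes. Unlike those papers, we let the power split depend on the target rate tuple.

**Theorem 2 (the constant is optimal).** Consider the symmetric two-user channel with one state and $a=b(1+b)$. Every $R\in\mathcal G$ satisfies $R_1+R_2\le2\log(1+b)$, whereas
$$\max_{R\in\mathcal C}(R_1+R_2)=2\log(1+b)+\frac2e+o(1)\qquad(b\to\infty).$$
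Hence no constant below $1/e$ is valid in Theorem 1, even for the convex hull of $\mathcal G$.

This optimality concerns constant-power Gaussian superposition, the class used in [1, 9]. It does not exclude a smaller gap for schemes with power control.

**Theorem 3 (number of layers).** For arbitrarily large $B$ there is a two-user compound channel with $b\le B$ in all states and the following property. If $\mathcal G_L$ is within $\Gamma\ge0$ of $\mathcal C$, then
$$L+1\ge\frac{\log B}{18\Gamma+50}.$$

Theorems 1 and 3 answer the question of [9] for these codes. A bounded continuum of cross gains can be handled to within one bit by at most $1+3.1\log(1+B)$ layers. The order $\log B$ is necessary in the worst case.

Theorem 1 rests on the following inequality. We set $h=-\infty$ for a vector without a density.

**Theorem 4 (entropy inequality).** Let $X,W,Z$ be independent random vectors in $\mathbb R^d$ with finite second moments, where $Z\sim N(0,I_d)$. For every $\sigma>0$,
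$$h(X+W)\le h(X+\sigma Z)+\frac{\mathbb E\|W\|^2}{2e\sigma^2}.\tag{2}$$
Equality holds for $X=0$ and $W\sim N(0,e\sigma^2I_d)$.

To apply this to the problem of [12], view $X$ as noise of finite entropy and $W$ as an input with $\mathbb E\|W\|^2\le d\sigma^2$. Subtracting $h(X)$ from (2) gives
$$I(W;X+W)\le I(Z;X+\sigma Z)+\frac d{2e}.$$
So a white Gaussian input loses at most $(\log_2e)/(2e)$ bit per real sample, and coloured Gaussian noise is the worst case.

## 3. Proof of Theorem 4

The equality case is a direct computation. After dividing $X$ and $W$ by $\sigma\sqrt e$, it suffices to prove
$$h(X+W)\le h(X+Z/\sqrt e)+\tfrac12\mathbb E\|W\|^2.\tag{3}$$
We may assume $h(X+W)>-\infty$. All entropies below are then finite. Put
$$f(u)=I(W;\sqrt u\,W+Z),\qquad u\ge0.$$
The Gaussian maximum-entropy bound gives $f(u)\le\frac u2\mathbb E\|W\|^2$.

We turn $W$ into Gaussian noise in finitely many steps. A typical step costs $f(y)+f(t)-f(y+t)$. We choose $t$ so that the negative term cancels a cost paid earlier.

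### Two elementary facts

If $(S,A)$ is independent of $X$ and $I(A;S)<\infty$, then
$$h(X+S)\le h(X+S+A)+I(A;S).\tag{4}$$
Indeed,
$$h(X+S)-I(A;X+S)=h(X+S+A\mid A)\le h(X+S+A),$$
and $I(A;X+S)\le I(A;S)$ by data processing.

Call $cW+\sqrt s\,Z'$ an *observation of strength* $c^2/s$, where $s>0$ and $Z'$ is standard Gaussian and independent of $(X,W)$. Let $S$ and $A$ be observations of strengths $y$ and $t$ with independent noises. They are conditionally independent given $W$. Together they have a sufficient statistic for $W$ that is an observation of strength $y+t$. Hence
$$I(A;S)=I(W;S)+I(W;A)-I(W;S,A)=f(y)+f(t)-f(y+t).\tag{5}$$

### The construction

Fix $\rho>1$. We maintain an observation $S=cW+\sqrt s\,Z'$ of strength $y=c^2/s>0$ and a finite multiset $\mathcal U$ of positive numbers, satisfying four invariants:
$$h(X+W)\le h(X+S)+\sum_{u\in\mathcal U}f(u),\tag{6}$$
$$\sum_{u\in\mathcal U}u=\rho,\tag{7}$$
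$$\sum_{u\in\mathcal U}\frac u{1+u}=\frac1{1+y},\tag{8}$$
$$s(1+y)\prod_{u\in\mathcal U}(1+u)=1.\tag{9}$$

**Start.** Let $A=(-\rho W+\sqrt\rho\,Z')/(1+\rho)$, an observation of strength $\rho$. Set $S=W+A$ and $\mathcal U=\{\rho\}$. Then
$$c=\frac1{1+\rho},\qquad s=\frac\rho{(1+\rho)^2},\qquad y=\frac1\rho .$$
Inequality (4), applied to $(W,A)$, gives (6). Identities (7)–(9) follow by substitution.

**Step.** Let $u^*$ be a largest member of $\mathcal U$. By (7) and (8),
$$\frac{\rho}{1+u^*}\le\frac1{1+y}.$$
Therefore
$$t:=u^*-y\ge(\rho-1)(1+y)\ge\rho-1>0.\tag{10}$$
With a fresh standard Gaussian vector $Z''$, let
$$A=\frac c{1+t}\bigl(-tW+\sqrt t\,Z''\bigr).$$
This is an observation of strength $t$. Replace $S$ by $S+A$. In $\mathcal U$, replace one copy of $u^*=y+t$ by the two numbers $y$ and $t$.

Invariant (6) is preserved by (4) and (5), and (7) is clearly preserved. The new parameters are
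$$c'=\frac c{1+t},\qquad s'=s+\frac{tc^2}{(1+t)^2},\qquad y'=\frac{c'^2}{s'}.$$
Using $c^2=sy$, we get
$$s'(1+y')=s'+c'^2=s\,\frac{1+y+t}{1+t}=s(1+y)\,\frac{1+y+t}{(1+y)(1+t)}.$$
This shows that (9) is preserved. Also,
$$\frac{y'}{1+y'}=\frac{c'^2}{s'+c'^2}=\frac y{(1+t)(1+y+t)}=\frac{y+t}{1+y+t}-\frac t{1+t}.$$
So the left side of (8) increases by
$$\frac y{1+y}-\frac{y'}{1+y'}=\frac1{1+y'}-\frac1{1+y},$$
and (8) is preserved.

Finally, (10) gives $y'\le y/(1+t)^2\le y/\rho^2$. Thus $y\to0$ as the steps are repeated.

**End.** Stop after any number of steps. By (9), the inequality $\log(1+u)\ge u/(1+u)$, and (8),
$$\log\frac1s=\log(1+y)+\sum_{u\in\mathcal U}\log(1+u)\ge\frac y{1+y}+\frac1{1+y}=1.$$
Hence $s\le1/e$. Adding independent noise cannot decrease entropy, so
$$h(X+S)=h(X+\sqrt s\,Z)+I(W;X+S)\le h(X+Z/\sqrt e)+f(y).$$
Combining this with (6), (7) and the linear bound on $f$ gives
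$$h(X+W)\le h(X+Z/\sqrt e)+\tfrac12(\rho+y)\,\mathbb E\|W\|^2 .$$
Let the number of steps tend to infinity, and then let $\rho\downarrow1$. This proves (3). ∎

From now on vectors lie in $\mathbb C^n$ and $Z\sim\mathcal{CN}(0,I_n)$. With $d=2n$ and $\sigma^2=1/2$, inequality (2) becomes
$$h(X+W)\le h(X+Z)+\frac1e\,\mathbb E\|W\|^2.\tag{11}$$

## 4. Proof of Theorem 1

We convert an arbitrary code into a layered design. We describe a code by its mutual information as a function of signal-to-noise ratio, in the spirit of [13]. The minimum over decoding depths in Lemma 7 is in the spirit of [14].

For a random vector $X_k$ with $\mathbb E\|X_k\|^2\le n$, put
$$f_k(u)=\tfrac1nI(X_k;\sqrt u\,X_k+Z)=\tfrac1nh(\sqrt u\,X_k+Z)-\log(\pi e).$$
This function is nondecreasing and concave, with $f_k(0)=0$ [15]. By circular symmetry of $Z$, the coefficient $\sqrt u$ may be replaced by any complex number of the same modulus.

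Call $(p,r)\in[0,1]\times[0,\infty)$ **admissible** for $X_k$ if either $(p,r)=(1,0)$ or
$$f_k(u)\le r+\frac{pu}e\qquad\text{for all }u\ge0.\tag{12}$$

**Lemma 5.** For every $b\ge0$ there is an admissible pair with
$$r+\log(1+bp)\le f_k(b)+1/e .$$

*Proof.* For $b=0$ take $(1,0)$. For $b>0$, let $u\mapsto r+\mu u$ be a supporting line of $f_k$ at $b$. Then $r,\mu\ge0$. Since $\log x\le x/e$,
$$r+\log(1+e\mu b)\le r+\mu b+1/e=f_k(b)+1/e .$$
If $e\mu\le1$, take $(e\mu,r)$. Otherwise take $(1,0)$, which gives a smaller left side. ∎

**Lemma 6.** Let $X_1,X_2$ be independent, with admissible pairs $(p_1,r_1)$ and $(p_2,r_2)$. For $Y=\alpha X_1+\beta X_2+Z$,
$$J:=\tfrac1nI(X_1,X_2;Y)\le r_1+r_2+\log(1+ap_1+bp_2).$$

*Proof.* We have $J=\frac1nh(Y)-\log(\pi e)$. Put $D=1+ap_1+bp_2$.

*Case 1: both pairs are $(1,0)$.* The total variance of $Y$ is at most $n(1+a+b)$. The claim is the Gaussian maximum-entropy bound.

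*Case 2: exactly one pair is $(1,0)$.* By symmetry assume it is the second. Let $t=e/D$, and apply (11) with
$$X=\sqrt t\,\alpha X_1,\qquad W=\sqrt t\,\bigl(\beta(X_2-\mathbb EX_2)+Z\bigr).$$
Here $X+W$ is a translate of $\sqrt t\,Y$, and $\mathbb E\|W\|^2\le nt(1+b)$. Using (12),
$$J+\log t\le f_1(ta)+\frac{t(1+b)}e\le r_1+\frac{tD}e=r_1+1 .$$
Since $\log t=1-\log D$, the claim follows.

*Case 3: neither pair is $(1,0)$.* Let $t=\min(1,e/D)$ and $Y_t=\sqrt t(\alpha X_1+\beta X_2)+Z$. In distribution, $Y_t$ is $\sqrt t\,Y$ plus independent noise. Hence
$$J+\log t\le\tfrac1nI(X_1,X_2;Y_t).$$
Independence of the inputs gives
$$I(X_1,X_2;Y_t)\le I(X_1;Y_t\mid X_2)+I(X_2;Y_t\mid X_1)=nf_1(ta)+nf_2(tb).$$
By (12),
$$J\le r_1+r_2+\frac{t(D-1)}e-\log t .$$
If $D\ge e$, the last two terms sum to $\log D-1/D$. If $1\le D<e$, they sum to $(D-1)/e\le1-1/D\le\log D$. ∎

The next lemma turns finite sets of pairs into a design.

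**Lemma 7.** For each $k$, let $M_k\subset[0,1]\times[0,\infty)$ contain $(1,0)$ and have at most $L$ elements. Put
$$\Phi_k(b)=\min_{(p,r)\in M_k}\{r+\log(1+bp)\}.$$
Let $R\in[0,\infty)^K$. Suppose that for every $k$ with $R_k>0$ and every state $(j,\alpha,\beta)$ of receiver $k$,
$$R_k+\Phi_j(b)\le r+s+\log(1+ap+bq)\qquad\text{for all }(p,r)\in M_k,\ (q,s)\in M_j.\tag{13}$$
Then $R\in\mathcal G_L$.

*Proof.* Delete from each $M_k$ every pair for which another pair is no larger in both coordinates. This preserves $\Phi_k$ and (13), and leaves a pair with $r=0$. When the remaining pairs are sorted by increasing $r$, their values of $p$ decrease.

To form the design of user $k$, list those pairs with $r<R_k$. Then append copies of $(0,R_k)$ until there are $L+1$ entries.

There is nothing to check at a receiver with $R_k=0$. Fix $k$ with $R_k>0$, a state, and an index $i$ with $r_{k,i}<R_k$. Then $(p_{k,i},r_{k,i})\in M_k$. Choose $(q^*,s^*)\in M_j$ attaining $\Phi_j(b)$, independently of $i$.

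If $s^*<R_j$, let $m$ be the index of this pair in the design of user $j$. All entries with $l\le m$ belong to $M_j$, and (1) is exactly (13).

If $s^*\ge R_j$, take $m=L$. Then $p_{j,m}=0$ and $r_{j,m}=R_j\le\Phi_j(b)$. So (13) implies (1) whenever entry $l$ belongs to $M_j$. For the appended entries, (1) reads
$$R_k-r_{k,i}\le\log(1+ap_{k,i}).$$
This follows from (13) with $(q,s)=(q^*,s^*)$, which gives the stronger bound $\log\bigl(1+ap_{k,i}/(1+bq^*)\bigr)$. ∎

**Proof of Theorem 1.** Since $\mathcal G_L$ is closed, it suffices to consider a tuple $R$ attained by a sequence of codes. At block length $n$, let $X_k$ be the codeword of user $k$'s uniform message. These vectors are independent.

By Fano's inequality there is a sequence $\delta_n\to0$ such that, at every receiver $k$ and in every state,
$$R_k-\delta_n\le\tfrac1nI(X_k;Y)=\tfrac1nI(X_k,X_j;Y)-f_j(b).$$
By Lemma 6, for all pairs $(p,r)$ admissible for $X_k$ and $(q,s)$ admissible for $X_j$,
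$$R_k-\delta_n+f_j(b)\le r+s+\log(1+ap+bq).\tag{14}$$

*Part 1.* Let $M_j$ consist of $(1,0)$ and one pair from Lemma 5 for each nonzero value of $b$ with which user $j$ interferes. Then $|M_j|\le N+1$, and $\Phi_j(b)\le f_j(b)+1/e$ in every state in which $j$ interferes.

By (14), the tuple $((R_k-\delta_n-1/e)_+)_k$ satisfies the hypothesis of Lemma 7. It therefore lies in $\mathcal G_{N+1}$. Let $n\to\infty$.

*Part 2.* Put $b_i=e^{i\varepsilon}-1$ for $0\le i\le L-1$. Let $M_j$ consist of one pair from Lemma 5 for each $b_i$, using $(1,0)$ for $b_0=0$.

Given $b\le B$, let $b_i$ be the largest grid point not exceeding $b$. For $0\le p\le1$,
$$\frac{1+bp}{1+b_ip}\le\frac{1+b}{1+b_i}\le e^\varepsilon .$$
Consequently
$$\Phi_j(b)\le\Phi_j(b_i)+\varepsilon\le f_j(b_i)+1/e+\varepsilon\le f_j(b)+1/e+\varepsilon .$$
Conclude as in Part 1. Letting $\varepsilon\downarrow0$ gives the assertion about $\mathcal G$. ∎

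## 5. Proofs of Theorems 2 and 3

For a feasible design, define
$$\Psi_k(b)=\min_i\{r_{k,i}+\log(1+bp_{k,i})\}.$$
For every state of receiver $k$ and every $i$, we have
$$R_k+\Psi_j(b)\le r_{k,i}+\log(1+ap_{k,i}+b).\tag{15}$$
If $r_{k,i}<R_k$, this follows from (1) with $l=0$. If $r_{k,i}=R_k$, it follows from $\Psi_j(b)\le\log(1+b)$.

Similarly, (1) with $l=m$ gives $R_k\le r_{k,i}+\log(1+ap_{k,i})$ when $r_{k,i}<R_k$. The same inequality is trivial when $r_{k,i}=R_k$. Thus
$$R_k\le\Psi_k(a).\tag{16}$$

### Proof of Theorem 2

When $a=b(1+b)$, we have $1+ap+b=(1+b)(1+bp)$. Minimizing (15) over $i$ gives
$$R_1+\Psi_2(b)\le\log(1+b)+\Psi_1(b),$$
and the same inequality with the users exchanged. Adding the two shows that $R_1+R_2\le2\log(1+b)$ on $\mathcal G$, and hence on its convex hull. By Theorem 1, the sum capacity is at most $2\log(1+b)+2/e$.

For the matching lower bound we mix time division with treating interference as noise. Mixtures of this kind were studied by Costa and Nair [16]. Let $b>1$ and $\eta=b^{-1/2}$, and use three phases:

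- For a fraction $1/e$ of the time, only user 1 transmits, at power $e(1-\eta)$.
- For another fraction $1/e$, only user 2 transmits, at the same power.
- For the remaining fraction $1-2/e$, both transmit at power $\eta$ and treat interference as noise.

Each user's average power is $1-2\eta/e<1$. With Gaussian codebooks, each attains the rate
$$\frac1e\log\bigl(1+e(1-\eta)a\bigr)+\Bigl(1-\frac2e\Bigr)\log\Bigl(1+\frac{\eta a}{1+\eta b}\Bigr).$$
As $b\to\infty$, this equals
$$\frac{1+2\log b}e+\Bigl(1-\frac2e\Bigr)\log b+o(1)=\log(1+b)+\frac1e+o(1).\qquad∎$$

### Proof of Theorem 3

Fix an integer $T\ge2$. Each receiver has one state for each $x\in[0,T]$:
$$\text{receiver 1: }(a,b)=\bigl(e^{T+x/2},\,e^x\bigr),\qquad\text{receiver 2: }(a,b)=\bigl(e^{(3T+x)/2},\,e^{(3T-x)/2}\bigr).$$
The largest value of $b$ is $B=e^{3T/2}$.

**The pair $(T-2,\,T/2)$ is achievable.** We apply Lemma 7 with
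$$M_1=\{(1,0),(0,T)\},\qquad M_2=\{(e^{-y},y/2):y=0,1,\dots,T\}.$$
Note that $y/2+(x-y)_+\ge x/2$ for all $x,y$.

At receiver 1, taking $y=\lceil x\rceil$ shows that $\Phi_2(e^x)\le x/2+2$. So the left side of (13) is at most $T+x/2$. The right side is at least this large for both pairs of $M_1$:

- For $(1,0)$, it is at least $\log a=T+x/2$.
- For $(0,T)$, it is at least $T+y/2+(x-y)_+\ge T+x/2$.

At receiver 2 we have $\Phi_1(b)\le T$, so the left side of (13) is at most $3T/2$. Again consider the right side for the two pairs of $M_1$:

- For $(1,0)$, it is at least $y/2+(3T-x)/2+(x-y)_+\ge3T/2$.
- For $(0,T)$, it is at least $y/2+T+(3T+x)/2-y\ge2T$.

Hence $(T-2,T/2)\in\mathcal G\subseteq\mathcal C$.

**Approaching this pair requires many layers.** Suppose that a feasible $L$-layer design has $R_1\ge T-\Delta$ and $R_2\ge T/2-\Delta$, with $\Delta\ge0$. For $0\le i\le L$ define
$$v_i(x)=r_{2,i}+\log\max(1,e^xp_{2,i})-x/2 .$$
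Inequality (15) at receiver 1, with $i=0$, gives $\Psi_2(e^x)\le x/2+\Delta+\log3$. Therefore
$$\min_iv_i(x)\le\Delta+\log3\qquad(0\le x\le T).\tag{17}$$

Inequality (16) at receiver 1, with $x=0$, gives $R_1\le\Psi_1(e^T)$. Every state of receiver 2 has $b\ge e^T$, so $R_1\le\Psi_1(b)$ in those states. They also satisfy $a=be^x$. Thus (15) at receiver 2 gives
$$R_1+R_2\le r_{2,i}+\log(3b)+\log\max(1,e^xp_{2,i})=v_i(x)+3T/2+\log3 .$$
It follows that
$$v_i(x)\ge-2\Delta-\log3\qquad(0\le i\le L,\ 0\le x\le T).\tag{18}$$

Each $v_i$ has at most two linear pieces, with slopes $\pm1/2$. Hence the set of $x$ on which $-2\Delta-\log3\le v_i(x)\le\Delta+\log3$ has length at most
$$4(3\Delta+2\log3)\le12\Delta+9.$$
By (17) and (18), these $L+1$ sets cover $[0,T]$. So $T\le(L+1)(12\Delta+9)$.

If $\mathcal G_L$ is within $\Gamma$ of $\mathcal C$, such a design exists for every $\Delta>\Gamma+2$. Therefore
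$$\log B=\tfrac32T\le\tfrac32(L+1)(12\Gamma+33)\le(L+1)(18\Gamma+50).\qquad∎$$

## Appendix. Feasible designs are achievable

This is the standard superposition argument, as in [3, 9], with estimates that are uniform in the state.

**Slack.** Take a feasible design with some positive rate; the zero tuple is trivially achievable. Multiply all $r_{k,i}$ by $1-\eta$, where $0<\eta<1$. The left sides of (1) take finitely many positive values. So all these inequalities now have slack at least $3\delta$, for some $\delta>0$ independent of the state.

Next multiply all $p_{k,i}$ by $e^{-\delta}$. This lowers each right side of (1) by at most $\delta$, leaving slack $2\delta$. We use these modified parameters below.

**Code.** The message of user $k$ is $(w_1,\dots,w_L)$, where $w_i$ takes $\lfloor e^{n(r_{k,i}-r_{k,i-1})}\rfloor$ values. To each prefix $(w_1,\dots,w_i)$ attach an independent $\mathcal{CN}(0,(p_{k,i-1}-p_{k,i})I_n)$ vector. The codeword is the sum of the vectors attached to the prefixes of the message.

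In a given state, take $m$ as in (1). A *candidate* consists of a message of user $k$ and a prefix of length $m$ of user $j$. The receiver finds the candidate whose noiseless received signal is nearest to $Y$, and outputs its message for user $k$.

**One state.** Consider candidates with a wrong message for user $k$. Classify them by the lengths $i<L$ and $l\le m$ of their longest correct prefixes for users $k$ and $j$. A class can be nonempty only if $r_{k,i}<R_k$. For such a class put
$$\sigma^2=1+bp_{j,m},\qquad v=ap_{k,i}+b(p_{j,l}-p_{j,m}),\qquad C=\log(1+v/\sigma^2).$$
By (1) and the slack, the class has at most $e^{n(C-2\delta)}$ candidates.

Subtract the signals of the two correct prefixes from $Y$. The result is $Y'=V+Z'$, where $V\sim\mathcal{CN}(0,vI_n)$ is the rest of the true candidate's signal, and $Z'\sim\mathcal{CN}(0,\sigma^2I_n)$ is independent of $V$. For each false candidate in the class, the corresponding vector $V'$ has the law of $V$ and is independent of $Y'$.

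Let $\varphi_s$ be the density of $\mathcal{CN}(0,sI_n)$, and define
$$\iota(z)=\log\frac{\varphi_{\sigma^2}(Y'-z)}{\varphi_{\sigma^2+v}(Y')}.$$
A false candidate can be selected only if $\iota(V')\ge\iota(V)$. Since $\mathbb E e^{\iota(V')}=1$, Markov's inequality and the union bound show that some candidate in the class has $\iota(V')\ge n(C-\delta)$ with probability at most $e^{-n\delta}$.

For the true candidate,
$$\iota(V)=nC+\frac{\|Y'\|^2}{\sigma^2+v}-\frac{\|Z'\|^2}{\sigma^2}.$$
Each fraction is a sum of $n$ independent exponential variables of mean one. So $\Pr\{\iota(V)<n(C-\delta)\}$ decays exponentially, at a rate depending only on $\delta$.

There are at most $L(L+1)$ classes. The expected error probability is therefore exponentially small, uniformly in the state. A transmitter whose codeword violates the power constraint sends zero instead. This event also has exponentially small probability, since $p_{k,0}\le e^{-\delta}$.

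**All states.** The gains are bounded. For each receiver we can therefore choose $O(n^4)$ of its states so that every state is within $1/n$, in both $\alpha$ and $\beta$, of a chosen state with the same interferer. The expected sum of the error probabilities over all chosen states tends to zero. Fix codebooks for which this sum tends to zero.

In an arbitrary state, use the decoder of a nearby chosen state. For every pair of transmitted codewords, the two noiseless received signals differ in norm by at most $2/\sqrt n$. The output laws thus differ by $O(n^{-1/2})$ in total variation. Hence the error probability tends to zero uniformly over all states. Letting $\eta\downarrow0$ and taking closures proves $\mathcal G\subseteq\mathcal C$. ∎
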